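\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\title[Instability of geodesic completeness]{Spacelike geodesics and the instability of completeness in globally hyperbolic spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Beem and Ehrlich, completeness of the causal geodesics of a globally hyperbolic spacetime is stable in the fine $C^1$ topology. We show that full geodesic completeness of such spacetimes is not stable in any fine $C^r$ topology, and neither is incompleteness. More precisely, on every globally hyperbolic manifold other than the plane, the parameters at which a compactly supported deformation of a metric is complete can form an arbitrary $G_\delta$ set, and no other sets occur. Instability appears even for a spatially flat Robertson--Walker spacetime, whereas an integral condition on the scale factor guarantees stability.
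\end{abstract}
\maketitle

\section{Introduction}

The Hopf--Rinow Theorem implies that every Riemannian metric uniformly close to a complete one is again complete. No such argument is available for Lorentzian metrics. Since singularities in General Relativity are defined through geodesic incompleteness, it is important to know when completeness and incompleteness persist under small perturbations. Following Hawking~\cite{H} and Lerner~\cite{L}, this problem is studied in the fine (Whitney) $C^r$ topologies. Accounts of the subject can be found in \cite[Chapter~7]{BEE} and \cite[Section~3]{CS}.
\smallskip

Williams~\cite{W} showed that both properties are unstable in general. His examples rely on closed null geodesics, and later work established stability under causality assumptions. Beem and Ehrlich~\cite{BE} proved that completeness of the \emph{causal} geodesics of a globally hyperbolic spacetime is $C^1$-stable (see Theorem~\ref{BE} below), and Graf~\cite[Theorem~2.17]{G} extended this to metrics of class $C^1$. Beem~\cite{B} proved that incompleteness is $C^1$-stable if some incomplete geodesic is not partially imprisoned in a compact set. This condition is automatic for causal geodesics of strongly causal spacetimes.
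\smallskip

Less is known when \emph{spacelike} geodesics are included. The method of \cite{BE} then requires the whole geodesic system to be pseudoconvex and disprisoning, which holds in Minkowski space but fails in de Sitter space. For generalized Robertson--Walker spacetimes, stability is known under perturbations that remain in that class (see \cite[Theorem~3.48]{CS}). These results leave the following question, which to our knowledge has remained open:
\begin{quote}
\emph{Are geodesic completeness and geodesic incompleteness stable properties of globally hyperbolic spacetimes?}
\end{quote}

We answer both parts in the negative, in every dimension $n\ge2$ and every fine $C^r$ topology. Our main result (Theorem~\ref{main}) determines how far stability can fail along a path of metrics. If $(g_s)_{s\in\R}$ is a smooth family of metrics that agree outside a compact set, then the set of those $s$ for which $g_s$ is complete is easily seen to be a $G_\delta$. We prove that \emph{every} $G_\delta$ set arises from a family of globally hyperbolic, causally complete metrics. The manifold can be any one that carries a globally hyperbolic metric, with the necessary exception of $\R^2$.
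\smallskip

The incomplete geodesics in our examples oscillate between the remote past and the remote future, and cross a fixed compact set infinitely often within finite length. The construction has three ingredients:
\begin{itemize}
\item \emph{mirrors}, thin and high peaks of a conformal factor, which reverse the time direction of a spacelike geodesic at almost no cost in length;
\item a compactly supported \emph{wind}, which multiplies the momentum by a fixed factor at each crossing and displaces the geodesic by the amount $s$;
\item \emph{tolls}, which detect this displacement and add a definite length to the geodesic for prescribed values of $s$.
\end{itemize}
The gain of momentum is a form of Fermi acceleration. Exponential growth of energy along an attracting periodic ray is well known for cavities with a moving wall \cite{C,LP}, and escape through infinitely many oscillations in finite time is familiar from celestial mechanics \cite{MM}.
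\smallskip

The same construction shows that a spatially flat Robertson--Walker spacetime can be unstable (Corollary~\ref{flrw}). On the positive side, Theorem~\ref{stable} gives a condition on the scale factor that ensures stability under all small perturbations. It covers de Sitter space and every complete model whose scale factor is eventually monotone.

\subsection{Organization of the paper}
Section~\ref{prelim} fixes the terminology and collects the facts about geodesics that we need. Section~\ref{sec-main} contains the main theorem, its proof and its consequences, followed by the stability criterion.

\section{Preliminaries}\label{prelim}

Manifolds are connected, and all metrics and auxiliary functions are $C^\infty$ unless otherwise stated. We write $\T=\R/\Z$.

\subsection{Spacetimes and fine topologies}
A \emph{spacetime} is a time-oriented Lorentzian manifold $(M,g)$ of dimension $n\ge2$. It is \emph{globally hyperbolic} if it has a Cauchy hypersurface. In that case $M$ is diffeomorphic to $\R\times\Sigma$ for some manifold $\Sigma$, see \cite{BS}.

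\begin{definition}[Completeness and short rays]
A \emph{short ray} is a geodesic $\gamma:[0,\ell)\to M$, with $\ell<\infty$, that cannot be extended to $\ell$. The metric is \emph{complete} if it has no short ray, and \emph{causally complete} if it has no timelike or null short ray.
\end{definition}

We normalize geodesics by $g(\dot\gamma,\dot\gamma)=\varepsilon\in\{-1,0,1\}$. The affine parameter is denoted by $\lambda$, a dot stands for $d/d\lambda$, and \emph{length} means affine length.

\begin{definition}[Stability]
Fix an auxiliary Riemannian metric on $M$. For $r<\infty$, the basic neighborhoods of $g$ in the \emph{fine $C^r$ topology} are the sets
\[
\Big\{\tilde g:\ \sum_{i\le r}|\nabla^i(\tilde g-g)|<\delta\ \text{ on } M\Big\},
\]
where $\delta:M\to(0,\infty)$ is continuous. Together these topologies generate the fine $C^\infty$ topology. A property of $g$ is \emph{$C^r$-stable} if it holds throughout a fine $C^r$ neighborhood of $g$.
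\end{definition}

The following result is taken from \cite{BE}; see also \cite[Theorem~3.54]{CS}.

\begin{theorem}[Stability of causal completeness]\label{BE}
If $(M,g)$ is globally hyperbolic and causally complete, then every metric in some fine $C^1$ neighborhood of $g$ is causally complete.
\end{theorem}

\subsection{Compactly supported deformations}

\begin{definition}[Completeness set]
A \emph{compactly supported deformation} is a family $(g_s)_{s\in\R}$ of Lorentzian metrics, jointly smooth on $\R\times M$, all of which agree outside one compact subset of $M$. Its \emph{completeness set} is $\{s\in\R: g_s\text{ is complete}\}$.
\end{definition}

Such a family is a continuous path in every fine $C^r$ topology, $0\le r\le\infty$.

\begin{proposition}[Completeness sets are $G_\delta$]\label{gdelta}
The completeness set of a compactly supported deformation is a $G_\delta$ subset of $\R$.
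\end{proposition}

\begin{proof}
Let $\mathcal O$ be the set of pairs $(s,v)\in\R\times TM$ such that the $g_s$-geodesic with initial velocity $v$ is defined on $[0,1]$. This set is open. Cover $TM$ by compact sets $K_1,K_2,\dots$. Each set $\{s:\{s\}\times K_i\subset\mathcal O\}$ is open, and their intersection is the completeness set.
\end{proof}

\begin{remark}[The plane]\label{plane}
Every Lorentzian metric $g$ on $\R^2$ is strongly causal (see \cite[Chapter~3]{BEE}), and so is $-g$. Hence an inextendible geodesic of any causal type eventually leaves each compact set, and completeness is unaffected by compactly supported changes of the metric. The only completeness sets on $\R^2$ are therefore $\emptyset$ and $\R$.
\end{remark}

\subsection{Geodesic equations}
Let $(\Sigma,h)$ be a complete Riemannian manifold, and denote points of $\R\times\Sigma$ by $(t,y)$. From now on, norms, gradients, adjoints and covariant derivatives refer to $h$ and to the variable $y$. Given a function $U:\R\times\Sigma\to[1,\infty)$ and a time-dependent vector field $X$ on $\Sigma$ with compact support in $\R\times\Sigma$, we set
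\begin{equation}\label{metric}
g_{U,X}=U\,\big(-dt^2+|dy-X\,dt|^2\big).
\end{equation}
Along a geodesic $(t(\lambda),y(\lambda))$ we write
\[
q=U\dot t,\qquad \eta=U(\dot y-\dot t X),\qquad E=|\eta|,
\]
and we call $E$ the \emph{momentum}.

\begin{lemma}[Geodesics of $g_{U,X}$]\label{eqs}
The following assertions hold.
\begin{enumerate}[\rm(i)]
\item The level sets of $t$ are spacelike Cauchy hypersurfaces.
\item Every geodesic satisfies
\begin{equation}\label{geo}
q^2=E^2-\varepsilon U,\qquad
\frac{D\eta}{d\lambda}=\frac{\varepsilon}{2}\nabla\log U-\dot t\,(\nabla X)^*\eta .
\end{equation}
Outside the support of $X$ it also satisfies $\dot q=-\frac{\varepsilon}{2}\,\partial_t\log U$.
\item The functions $t$ and $E$ cannot both be bounded on a short ray.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $dt$ is timelike, and causal curves satisfy $|dy/dt|\le1+\max|X|$. Since $h$ is complete, (i) follows. The first identity in (ii) is the normalization of the geodesic. The other two are Euler--Lagrange equations of $\frac U2(-\dot t^2+|\dot y-\dot tX|^2)$. Finally, $|\dot t|\le E+1$ and $|\dot y|\le E+|\dot t|\max|X|$. If $t$ and $E$ were bounded on a short ray, its velocity would thus stay in a compact subset of the tangent bundle, and the ray would extend.
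\end{proof}

In particular, $E\ge\sqrt U\ge1$ along spacelike geodesics.

\section{Main result}\label{sec-main}

We now prove the converse of Proposition~\ref{gdelta}. By Remark~\ref{plane}, the exclusion of the plane is necessary.

\begin{theorem}[Main result]\label{main}
Let $M$ be a manifold of dimension $n\ge2$ that carries a globally hyperbolic metric and is not diffeomorphic to $\R^2$. For a set $G\subset\R$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $G$ is a $G_\delta$ set.
\item $G$ is the completeness set of a compactly supported deformation $(g_s)_{s\in\R}$ on $M$ in which every $g_s$ is globally hyperbolic and causally complete.
\end{enumerate}
\end{theorem}

We first construct the metrics and study their geodesics. The proof is concluded in Subsection~\ref{ss-proof}.

\subsection{Construction of the metrics}\label{ss-constr}
Write $M=\R\times\Sigma$. Either $\Sigma$ is a circle or $\dim\Sigma\ge2$. In both cases $\Sigma$ contains an embedded tube
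\[
W=\{(x,z):\ x\in\T,\ z\in\R^{n-2},\ |z|\le1\},
\]
with $W=\Sigma$ if $n=2$. Fix a complete Riemannian metric $h$ on $\Sigma$ equal to $dx^2+|dz|^2$ on $W$, and let $d$ be its distance. We work with the parameter interval $I=(0,0.1)$, also regarded as an arc of $\T$, and we fix a $G_\delta$ set $G\subset I$.

\begin{lemma}[Coding a $G_\delta$ set]\label{code}
There are smooth functions $\chi_j:\T\to[0,1]$, $j\ge4$, supported in $I$ and with $|\chi_j'|\le j$, such that:
\begin{enumerate}[\rm(i)]
\item if $s\in G$, then $\chi_j(s)=1$ for infinitely many $j$;
\item if $s\notin G$, then $\chi_j(s)=0$ for all but finitely many $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $G=\bigcap_iO_i$ with open sets $I\supset O_1\supset O_2\supset\cdots$. For each $i$, choose a countable family of smooth $[0,1]$-valued functions with compact supports in $O_i$, locally finite in $O_i$, such that at each point of $O_i$ some member equals $1$. List the members of all these families in one sequence, counting a function once for each family that contains it. Then (i) and (ii) hold. Inserting enough zero functions gives $|\chi_j'|\le j$.
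\end{proof}

Fix the following smooth functions:
\begin{itemize}
\item $\vartheta:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We put $\psi(z)=\vartheta(4|z|)$. Expressions with the factor $\psi$ are extended by zero outside $W$.
\item $b:\R\to[0,1]$, supported in $(0.2,0.3)$ and equal to $1$ on $J=[0.22,0.28]$. We put $\beta=b/\!\int b$ and $B(t)=\int_{-\infty}^t\beta$.
\item $\sigma:\T\to\R$, supported in $(-0.1,0.1)$, with $\sigma(x)=x$ for $|x|\le0.05$.
\item $\varphi:\R\to[0,1]$, even, supported in $[-1,1]$, with $\varphi(0)=1$ and $\varphi'<0$ on $(0,1)$.
\end{itemize}

\smallskip\noindent\emph{The wind.}
For $s\in[0,0.1)$ and $\kappa\ge0$, define
\begin{equation}\label{wind}
X_{s,\kappa}=\psi(z)\Big(s\beta(t)+\kappa\beta(-t)\big(\sigma(x+t)-\sigma(x-t)\big)\Big)\partial_x .
\end{equation}
Its support lies in $[-0.3,0.3]\times W$. We also consider the \emph{model curves}
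\[
\nu_\pm(t)=(\pm t+sB(t),\,0)\in W .
\]
They meet at integer times, and they do not depend on $s$ for $t\le0$. Their distance is at least $0.4$ when $t$ or $-t$ belongs to $\Z+[0.2,0.3]$.

\smallskip\noindent\emph{The mirrors.}
For integers $|j|\ge2$, put $\delta_j=256^{-|j|}$ and call $\{|t-j|\le\delta_j\}$ the mirror at $j$. Define
\[
m(t)=\sum_{|j|\ge2}16^{|j|}\,\varphi\Big(\frac{t-j}{\delta_j}\Big).
\]

\smallskip\noindent\emph{The tolls.}
For $j\ge4$ and $t\in-j+[0.2,0.3]$, let
\[
\zeta_j(t,y)=1-\vartheta\big(2^jd(y,\nu_+(t))\big)-\vartheta\big(2^jd(y,\nu_-(t))\big).
\]
This function is smooth and takes values in $[0,1]$. It vanishes on the model curves and equals $1$ at distance at least $2^{1-j}$ from both. Define
\begin{equation}\label{toll}
w=\sum_{j\ge4}4^j\Big(b(t+j)\,\zeta_j(t,y)+b(t-j)\,\psi(z)\big(\chi_j(x-t)+\chi_j(x+t)\big)\Big).
\end{equation}
The function $w$ does not depend on $s$. Since $s\pm2t\notin I+\Z$ when $t\in\Z+[0.2,0.3]$, we have
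\begin{equation}\label{wnu}
w(t,\nu_\pm(t))=\sum_{j\ge4}4^j\,b(t-j)\,\chi_j(s).
\end{equation}

\begin{definition}[Admissible metrics]
We call $g_{U,X}$ \emph{admissible} if $X=X_{s,\kappa}$ and
\[
U=4^t+4^{-t}+m(t)^2+w(t,y)^2,
\]
where $w$ is either given by \eqref{toll} or identically zero.
\end{definition}

Below, $c$ and $C$ denote positive constants that may depend on the metric, and on a short ray once it has been fixed. They never depend on the index $j$.

For an admissible metric we have $U\ge256^{|j|}$ on $\{t=j\}$ for $|j|\ge2$. The integral of $m^2\,dt$ over each mirror is at most $2$. The function $w$ vanishes on the mirrors and on $\{|t|\le1\}$. Moreover,
\begin{equation}\label{bounds}
0\le w\le C4^{|t|},\quad |\nabla w|\le C8^{|t|},\quad |\nabla U|\le C32^{|t|},\quad |\nabla\log U|\le C4^{|t|},
\end{equation}
where the last bound uses $U\ge4^{|t|}+w^2\ge2\cdot2^{|t|}w$. Hence, by \eqref{geo}, every geodesic satisfies
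\begin{equation}\label{Edot}
|D\eta/d\lambda|\le C4^{|t|}\qquad\text{wherever }|t|\ge1 .
\end{equation}

\subsection{The complete metrics}

\begin{proposition}[Causal completeness]\label{causal}
Every admissible metric is globally hyperbolic and causally complete.
\end{proposition}

\begin{proof}
Global hyperbolicity is Lemma~\ref{eqs}(i). It implies that, on a tail of a causal short ray, $|t|$ is at least $1$ and increases to infinity. There \eqref{Edot} gives $E\le C4^{|t|}\le CU$, so that $|\dot t|\le(E+\sqrt U)/U\le C$. Since the ray has finite length, $t$ is bounded, a contradiction.
\end{proof}

The momentum of a spacelike short ray must pass through every large scale.

\begin{lemma}[No scale is skipped]\label{scales}
Let $\gamma:[0,\ell)\to M$ be a spacelike short ray of an admissible metric. For every sufficiently large $L$, there is a parameter at which $|t|\le1$ and $L\le E\le3L$.
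\end{lemma}

\begin{proof}
Consider a compact arc of $\gamma$ contained in $\{|t|\ge1\}$ that starts either on $\{|t|=1\}$ or at $\lambda=0$. Let $E_0$ and $E_1$ be its initial and its largest momentum. The arc can meet $\{|t|=j\}$, $j\ge2$, only if $16^j\le E_1$. Therefore $4^{|t|}\le CE_1^{1/2}$ on the arc, and \eqref{Edot} gives $E_1\le E_0+C\ell E_1^{1/2}$. Thus on every such arc
\begin{equation}\label{exc}
E\le2E_0+C\qquad\text{and}\qquad 4^{|t|}\le CE_0^{1/2}.
\end{equation}

Let $S=\{\lambda\in[0,\ell):|t(\lambda)|\le1\}$. If $S$ were empty or $E$ were bounded on $S$, then \eqref{exc} would bound $t$ and $E$ on all of $\gamma$, contrary to Lemma~\ref{eqs}(iii). So there is a first parameter $\lambda_L\in S$ with $E\ge L$, and $\lambda_L>\min S$ for large $L$. If $\lambda_L$ is a limit of earlier points of $S$, then $E(\lambda_L)=L$. Otherwise it is the endpoint of an arc as above with $E_0<L$, and $E(\lambda_L)\le2L+C\le3L$.
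\end{proof}

\begin{lemma}[A toll must be paid]\label{pay}
Consider an admissible metric with $w$ given by \eqref{toll}. There is $A>0$ such that the following holds for all large $j$. If a maximal spacelike geodesic has a point where $|t|\le1$ and $A16^j\le E\le3A16^j$, then:
\begin{enumerate}[\rm(i)]
\item this point lies on an arc along which $t$ runs monotonically through $[-j,j+1]$ and $c16^j\le E\le C16^j$;
\item if $\chi_j(s)=1$, the part of this arc with $t\in(-j+J)\cup(j+J)$ has length at least $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $t\in[-j,j+1]$ we have $U\le C256^j$. Hence there is $A_0$ such that $|q|\ge E/2$ in this range whenever $E\ge A_016^j$. As long as this inequality holds, we can use $t$ as a parameter, and
\begin{equation}\label{etat}
\frac{D\eta}{dt}=\frac{\nabla U}{2q}-(\nabla X)^*\eta,\qquad
\Big|\frac{d\log E}{dt}\Big|\le\frac{|\nabla U|}{E^2}+|\nabla X| .
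\end{equation}
By \eqref{bounds}, the total variation of $\log E$ is then bounded by a constant $C_1$ independent of $j$. Take $A=2A_0e^{C_1}$. The inequality $E\ge A_016^j$ then persists in both directions, and by Lemma~\ref{eqs}(iii) the geodesic crosses the whole range.

\smallskip
(ii) Orient the arc so that $q>0$, and put $\xi=\eta/E$. We have $dy/dt=(E/q)\xi+X$ and $0\le E/q-1\le2U/E^2$. Together with \eqref{etat}, this shows that $(y,\xi)$ solves the system
\begin{equation}\label{null}
\frac{dy}{dt}=\xi+X,\qquad \frac{D\xi}{dt}=-\Pi_\xi(\nabla X)^*\xi
\end{equation}
up to error terms bounded by $C(U+|\nabla U|)/E^2$. Here $\Pi_\xi$ is the orthogonal projection onto $\xi^\perp$. The integral of the error terms over $[-j,j+1]$ is at most
\begin{equation}\label{err}
C(4^j+j+16^j+32^j)\,256^{-j}\le C8^{-j}.
\end{equation}
The pairs $(\nu_\pm,\pm\partial_x)$ are exact solutions of \eqref{null}. We also have
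\begin{equation}\label{cost}
\frac{d\lambda}{dt}=\frac Uq\ge\frac{w^2}{E}\ge c\,16^{-j}w^2 .
\end{equation}

If $\zeta_j(t,y(t))=1$ throughout the first third of $-j+J$, or throughout its last third, then $w=4^j$ there and \eqref{cost} proves (ii).

Otherwise there are times $t_1,t_2\in-j+J$ with $t_2-t_1\ge0.02$ at which $y$ is within $2^{1-j}$ of a model curve. Let $\nu_\pm$ be the curve that is close at time $t_1$. On $[t_1,t_2]$ we have $|dy/dt|\le2$, so
\[
d(y(t),\nu_\pm(t))\le2^{1-j}+3\cdot0.06\le0.2
\]
for large $j$. Hence the same curve is close at time $t_2$, and we may regard $y-\nu_\pm$ as a vector in the flat coordinates of $W$. Since $X=0$ on this interval, \eqref{null} and \eqref{err} give
\[
(y-\nu_\pm)(t_2)-(y-\nu_\pm)(t_1)=(t_2-t_1)\big(\xi(t_1)\mp\partial_x\big)+O(8^{-j}).
\]
Thus $(y,\xi)$ is within $C2^{-j}$ of $(\nu_\pm,\pm\partial_x)$ at time $t_1$.

In $W$ and for $|t|\ge1$, the system \eqref{null} describes straight-line motion. On each of the intervals $[t_1,-1]$ and $[1,j+1]$, the initial deviation and the error \eqref{err} are therefore amplified by at most $Cj$. On $[-1,1]$ they are amplified by at most $C$, by Gronwall's inequality. It follows that, for large $j$, the curve $y$ stays in $W$ and
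\[
d(y(t),\nu_\pm(t))\le Cj^22^{-j}\qquad\text{for }t\in[t_1,j+1].
\]
Since $\chi_j(s)=1$ and $|\chi_j'|\le j$, formula \eqref{toll} gives $w\ge4^j(1-Cj^32^{-j})\ge4^j/2$ along the arc for $t\in j+J$. Again \eqref{cost} proves (ii).
\end{proof}

\begin{proposition}[Completeness for $s\in G$]\label{complete}
An admissible metric with $s\in G$ and $w$ given by \eqref{toll} is complete.
\end{proposition}

\begin{proof}
By Proposition~\ref{causal}, it suffices to exclude a spacelike short ray $\gamma:[0,\ell)\to M$. For each large $j$, Lemmas~\ref{scales} and~\ref{pay} provide an arc of the maximal extension of $\gamma$ that meets the parameter interval $[0,\ell)$ and on which $E\ge c16^j$. For large $j$ this arc cannot contain the parameter $0$, so it is part of $\gamma$.

By Lemmas~\ref{code}(i) and~\ref{pay}(ii), the ray spends length at least $c$ in the region $\{t\in(-j+J)\cup(j+J)\}$ for infinitely many $j$. These regions are pairwise disjoint, so $\ell=\infty$, a contradiction.
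\end{proof}

\subsection{The incomplete metrics}
In this subsection we consider an admissible metric such that
\begin{equation}\label{hyp}
\kappa=\frac{\log16}{k}\ \text{ for some integer }k\ge1,
\qquad \sup_{t\in\R}w(t,\nu_\pm(t))<\infty .
\end{equation}
The reflection $z\mapsto-z$ is an isometry of $\R\times W$, so the cylinder $\{z=0\}$ is totally geodesic. We consider spacelike geodesics in this cylinder with $\eta=E\,\partial_x$. This condition is preserved because $E$ never vanishes.

Let $\pm$ denote the sign of $q$. The \emph{offset} of the geodesic is the representative $u\in[-\frac12,\frac12)$ of $x\mp t-sB(t)$ modulo $1$. When $|u|\le0.05$, the wind near the geodesic is $(s\beta(t)\mp\kappa\beta(-t)u)\,\partial_x$. Since $(E-|q|)/U=1/(E+|q|)$, equations \eqref{geo} give
\begin{equation}\label{cyl}
\dot u=\frac1{E+|q|}-\kappa\beta(-t)\,|\dot t|\,u,\qquad
\dot E=\frac12\,\partial_x\log U+\kappa\beta(-t)\,|\dot t|\,E .
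\end{equation}
When $q$ changes sign, the offset jumps by $\pm2t$ modulo $1$.

\begin{lemma}[One lap]\label{lap}
Assume \eqref{hyp}. Suppose that a geodesic as above starts at $t=0$ with sufficiently large momentum $E_0$, and that initially
\begin{equation}\label{good}
|Eu|\le\tfrac12,\qquad \kappa^{-1}\log E\in\Z+[\tfrac14,\tfrac34].
\end{equation}
Then it returns to $t=0$, with the opposite sign of $q$, after a length of at most $CE_0^{-1/2}$. Up to errors of at most $CE_0^{-1/2}$, the quantity $Eu$ is unchanged, while $\log E$ is unchanged if the lap lies in $\{t\ge0\}$ and increases by $2\kappa$ if it lies in $\{t\le0\}$. The constant $C$ depends only on the metric.
\end{lemma}

\begin{proof}
Put $\bar E(\lambda)=E_0\exp\big(\kappa\int_0^\lambda\beta(-t)|\dot t|\,d\lambda\big)$. Consider an initial arc, ending no later than the first return to $t=0$, on which
\begin{equation}\label{boot}
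|Eu|\le1,\qquad |\log(E/\bar E)|\le\kappa/8 .
\end{equation}
On this arc $E\ge E_0/2$, so \eqref{cyl} applies. For $|t|\le1$ we have $U\le5$, and the arc does not turn there. Thus $E$ is comparable to $E_0$, and on the part where $|t|\ge1$ the function $\bar E$ is constant, equal to $E_0$ or $e^\kappa E_0$. Since $\kappa^{-1}\log16$ is an integer, \eqref{good} and \eqref{boot} yield an integer $j$, determined by this constant, such that on that part
\begin{equation}\label{window}
e^{\kappa/8}\,16^{j-1}\le E\le e^{-\kappa/8}\,16^{j}.
\end{equation}
In particular $|t|<j$ on the arc. By \eqref{hyp} and \eqref{bounds}, we also have $w\le C+C8^j|u|\le C$ along it.

For $|t|\le j-\delta_j$ we thus have $U\le256^{j-1}+C4^j$, and \eqref{window} gives $|q|\ge cE_0$. The arc is therefore monotone in $t$ until it reaches the mirror at $\pm j$, and again after leaving it. These two portions have total length at most
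\[
\frac{C}{E_0}\int_{-j}^{j}\big(4^t+4^{-t}+m^2+C\big)\,dt\le\frac{C(4^j+j)}{E_0}\le CE_0^{-1/2}.
\]

Inside that mirror, write $|t|=j-a\delta_j$ with $0<a\le1$. There $E$ is constant, and $U$ is a function of $|t|$ with positive derivative. By Lemma~\ref{eqs}(ii), the geodesic turns exactly once, at the value $a_*$ where $U=E^2$. By \eqref{window}, $\varphi(a_*)$ lies in a fixed compact subset of $(0,1)$, and hence so does $a_*$. Consequently
\[
q^2\ge256^j\big(\varphi(a_*)^2-\varphi(a)^2\big)\ge c\,256^j(a-a_*)\qquad\text{for }a_*\le a\le1 .
\]
Since $U\le E^2$, the length spent in this mirror is at most
\[
2\int_{a_*}^1\frac{E^2\,\delta_j\,da}{16^j\sqrt{c(a-a_*)}}\le\frac C{E_0}.
\]
So the whole arc has length at most $CE_0^{-1/2}$.

Finally, \eqref{cyl} gives
\[
\frac{d}{d\lambda}(Eu)=\frac{E}{E+|q|}+\frac u2\,\partial_x\log U,\qquad
\frac{d}{d\lambda}\log\frac{E}{\bar E}=\frac{\partial_x\log U}{2E}.
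\]
Both derivatives are bounded by $C$, because $|\partial_x\log U|\le C4^j\le CE^{1/2}$ and $|u|\le1/E$. The jump of $Eu$ at the turning point is at most $2\delta_jE\le C/E_0$. Hence $Eu$ and $\log(E/\bar E)$ change by at most $CE_0^{-1/2}$ along the arc, the jump included.

For large $E_0$ these estimates strictly improve \eqref{boot}. By continuation and Lemma~\ref{eqs}(iii), the geodesic exists and satisfies them until it returns to $t=0$. At that moment $\bar E$ equals $E_0$ or $e^{2\kappa}E_0$, according as the lap lies in $\{t\ge0\}$ or in $\{t\le0\}$.
\end{proof}

\begin{proposition}[A spacelike short ray]\label{incomplete}
An admissible metric satisfying \eqref{hyp} is incomplete.
\end{proposition}

\begin{proof}
Start at $t=0$ with $q>0$, $u=0$ and $E_0=e^{\kappa(i+1/2)}$, where $i$ is a large integer. As long as Lemma~\ref{lap} applies, the laps alternate between $\{t\ge0\}$ and $\{t\le0\}$. The momentum stays above $E_0/2$, and every two consecutive laps multiply it by at least $e^\kappa$. The lengths and the errors of all these laps are thus dominated by a geometric series of sum $CE_0^{-1/2}$.

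For large $i$ this sum is less than $\min\{1/2,\kappa/4\}$. By induction, \eqref{good} then holds at the start of every lap. We obtain infinitely many laps of finite total length, along which $E\to\infty$. They form a short ray.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{ss-proof}
The implication (ii)$\Rightarrow$(i) is Proposition~\ref{gdelta}. For the converse, identify the parameter line with $I$ by a diffeomorphism, so that $G$ becomes a $G_\delta$ subset of $I$. Carry out the construction of Subsection~\ref{ss-constr} with $w$ given by \eqref{toll} and $\kappa=\log16$, and set
\[
g_s=g_{U,X_{s,\kappa}},\qquad s\in I.
\]
These metrics depend smoothly on $s$ and agree outside $[-1,1]\times W$. They are globally hyperbolic and causally complete by Proposition~\ref{causal}. If $s\in G$, then $g_s$ is complete by Proposition~\ref{complete}. If $s\notin G$, then \eqref{wnu} and Lemma~\ref{code}(ii) give \eqref{hyp}, and $g_s$ is incomplete by Proposition~\ref{incomplete}. \hfill\qed

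\subsection{Stable and unstable spacetimes}
Taking $G=\{0\}$ and $G=\R\setminus\{0\}$ answers the question of the introduction.

\begin{corollary}[Instability of completeness and of incompleteness]
Every manifold as in Theorem~\ref{main} carries:
\begin{enumerate}[\rm(i)]
\item a complete globally hyperbolic metric whose completeness is not $C^r$-stable for any $r\le\infty$;
\item an incomplete globally hyperbolic metric whose incompleteness is not $C^r$-stable for any $r\le\infty$.
\end{enumerate}
\end{corollary}

Similarly, a deformation can be complete exactly at the irrational parameters, but not exactly at the rational ones.
\smallskip

Instability also occurs for very symmetric metrics. By a \emph{generalized Robertson--Walker spacetime} we mean $\R\times\Sigma$ with a metric $-dt^2+f(t)^2h$, where $f>0$ and $h$ is complete. Such a spacetime is globally hyperbolic.

\begin{corollary}[An unstable Robertson--Walker spacetime]\label{flrw}
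For every $n\ge2$ there is a complete metric $-dt^2+f(t)^2h$, with $(\Sigma,h)$ a flat $(n-1)$-torus, that is a $C^\infty$ limit of incomplete globally hyperbolic metrics agreeing with it outside a fixed compact set.
\end{corollary}

\begin{proof}
Take $\Sigma=\T\times(\R/3\Z)^{n-2}$, $w=0$ and $s=0$. For $\kappa=0$ we obtain $U(t)(-dt^2+h)$, which has the required form in the time coordinate $\int\sqrt U\,dt$. It is causally complete by Proposition~\ref{causal}. Along its spacelike geodesics $E$ is constant and $4^{|t|}\le E^2$, so it is complete by Lemma~\ref{eqs}(iii). The metrics with $\kappa=(\log16)/k$ converge to it as $k\to\infty$, and they are incomplete by Proposition~\ref{incomplete}.
\end{proof}

Our last result shows that large oscillations of the scale factor are unavoidable in such an example. Let $\hat f(t)$ denote the maximum of $f$ on the interval with endpoints $0$ and $t$.

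\begin{theorem}[A stability criterion]\label{stable}
Let $g=-dt^2+f(t)^2h$ be a complete generalized Robertson--Walker metric. If
\begin{equation}\label{crit}
\int_{\R}\frac{f(t)}{\hat f(t)}\,dt=\infty,
\end{equation}
then the completeness of $g$ is $C^1$-stable.
\end{theorem}

\begin{proof}
Null completeness of $g$ means that $\int_0^\infty f=\int_{-\infty}^0f=\infty$. Choose a continuous function $\rho$ with $0<\rho\le f/\hat f$ and $2\int_\R\rho<\log2$. For a covector $p=p_t\,dt+\eta$, put $E=|\eta|_h$ and $\|p\|^2=p_t^2+E^2/f^2$. The geodesic Hamiltonian of a metric $\tilde g$ has the form
\[
\tfrac12\big(-p_t^2+E^2/f^2\big)+Q,
\]
where $Q$ is quadratic in $p$, and the first term Poisson commutes with $E$. By homogeneity in $p$, there is a fine $C^1$ neighborhood of $g$ in which
\[
|Q|\le10^{-2}\|p\|^2,\qquad |\{Q,t\}|\le10^{-2}\|p\|,\qquad |\{Q,E\}|\le\tfrac13\rho f\|p\|^2,
\]
the last inequality being required where $\eta\ne0$. By Theorem~\ref{BE}, we may assume that all metrics $\tilde g$ in this neighborhood are causally complete.

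Along a spacelike $\tilde g$-geodesic we have $-p_t^2+E^2/f^2+2Q=1$. It follows that $E>0$, that $\|p\|^2\le3E^2/f^2$, and that
\begin{equation}\label{pert}
|\dot t|\le\frac{2E}f,\qquad \Big|\frac{d\log E}{d\lambda}\Big|\le\frac{\rho E}f,\qquad
|\dot t|\ge\frac E{2f}\ \text{ whenever }E\ge2f .
\end{equation}
On any arc where $E\ge2f$, the function $t$ is therefore strictly monotone, and the total variation of $\log E$ is at most $2\int\rho<\log2$. As in Lemma~\ref{eqs}(iii), $t$ and $E$ cannot both be bounded on a spacelike short ray.

Suppose that $\gamma:[0,\ell)\to\R\times\Sigma$ is such a ray. Then $E$ is unbounded. Indeed, otherwise \eqref{pert} would give $d\lambda\ge cf\,|dt|$, and $t$ would be bounded as well.

Call a component of $\{\lambda\in[0,\ell):E>2\hat f(t)\}$ \emph{fast} if it contains a zero of $t$ or the parameter $0$. Every parameter with $E\ge4\hat f(t)$ lies in a fast component. To see this, follow $\gamma$ in the direction in which $|t|$ decreases: $\hat f(t)$ does not increase, and $E$ stays above half its initial value. Outside the fast components, \eqref{pert} thus gives $|d\log E/d\lambda|\le4$.

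The zeros of $t$ with $E\ge2f(0)$ are transversal, so they form a closed discrete subset of $[0,\ell)$. We can therefore list in order the fast components that do not contain the parameter $0$. Let $E_i$ be the momentum at the zero of $t$ in the $i$-th one. Our bounds on the variation of $\log E$ give
\begin{equation}\label{ratio}
E_{i+1}\le4e^{4\ell}E_i .
\end{equation}
Since $E$ is unbounded, the same bounds show that the sequence $(E_i)$ is infinite and unbounded.

On the $i$-th component we have $E_i/2<E<2E_i$. Hence $t$ takes there every value with $4\hat f(t)\le E_i$, and $d\lambda\ge f\,|dt|/(4E_i)$. Summing over the components,
\[
\ell\ \ge\ \frac14\int_\R f(t)\sum_{i:\,E_i\ge4\hat f(t)}\frac1{E_i}\ dt .
\]
By \eqref{ratio} and $\hat f\ge f(0)$, the first index in the sum satisfies $E_i\le C\hat f(t)$. Thus $\ell\ge c\int_\R f/\hat f=\infty$, a contradiction.
\end{proof}

Condition \eqref{crit} holds if $f$ is bounded on a half-line, by null completeness. It also holds if $f$ is unbounded and eventually monotone on a half-line, since then $f=\hat f$ eventually. We obtain:

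\begin{corollary}[Eventually monotone scale factors]
If the scale factor of a complete generalized Robertson--Walker spacetime is bounded or monotone on some half-line, then its completeness is $C^1$-stable. In particular, this holds for de Sitter space.
\end{corollary}

\begin{remark}[Scope of the results]
Corollary~\ref{flrw} shows that \eqref{crit} cannot be omitted, but we do not claim that it is necessary for stability. No field equation or energy condition is imposed on the metrics of Theorem~\ref{main}.
\end{remark}

\end{document}
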